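\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[itemize,enumerate]{topsep=4pt,itemsep=2pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\head}{head}

\title{Minimum-Cost $k$-Arborescence Packing\\ via $k$ Minimum Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zhou's recent theorem that a cheapest family of $k$ arc-disjoint arborescences, in a digraph with $n$ vertices, $m$ arcs and real costs, can be found by a deterministic, strongly polynomial algorithm in $\tilde O(km+k^4n)$ time.

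Our algorithm keeps $k$ disjoint spanning trees, all of them minimum for one common weight function. The trees initially consist of dummy arcs. These are removed one at a time, each by a Dijkstra search confined to the subtree below it. No theory of matroid union, simultaneous augmentation, or forest-packing subroutine is needed.

The argument also gives a better bound. The optimal arc set is found in $\tilde O(km)$ time, and the $k^4n$ term is spent only on the known unweighted step that splits this set into arborescences.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A basic task in network design is to buy a cheap set of arcs that keeps every vertex reachable from a root when up to $k-1$ arcs fail. By a theorem of Edmonds~\cite{Edm73}, the minimal such sets are the unions of $k$ arc-disjoint arborescences.

This leads to \emph{minimum-cost $k$-arborescence packing}. The input is a directed multigraph $G=(V,E)$ with $n$ vertices and $m$ arcs, a root $r$, an integer $k\ge1$, and costs $c:E\to\mathbb R$. A \emph{packing} is a family of $k$ arc-disjoint spanning trees, each directed away from $r$. We seek a packing of least total cost.

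The case $k=1$ takes $O(m+n\log n)$ time~\cite{GGST86}. Without costs, Gabow~\cite{Gab95} finds the arc set of a packing in $\tilde O(km)$ time.\footnote{The notation $\tilde O$ suppresses polylogarithmic factors in $n$, $m$ and $k$.} With costs, the best bounds for $k\ge2$ were for a long time $\tilde O(knm)$, and $\tilde O(k\sqrt n\,m\log W)$ for integer costs in $[1,W]$~\cite{GX89,Gab95}. Zhou~\cite[Theorem~1.1]{Zho26} recently achieved
\begin{equation}\label{eq:zhou}
O\bigl(km\log(kn)+k^2n\log n\log^2(kn)+k^4n\log^2(kn)\bigr)
\end{equation}
deterministic time for real costs.

Zhou's proof, the only earlier one we know, applies many augmenting paths at once in the union of $k$ graphic matroids. A relaxation theorem shows that such a batch is optimal. A compatible batch is chosen by computing and contracting maximal tight sets~\cite{GW92}, calling the forest-packing algorithm of Arkhipov and Kolmogorov~\cite{AK24}, and repairing its output. A second call then rebuilds the forests.

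We show that all of these steps can be avoided, and obtain a slightly stronger statement.

\begin{theorem}\label{thm:main}
Let $n\ge2$. For arbitrary real costs, a deterministic, strongly polynomial algorithm finds the arc set of a minimum-cost packing, or reports that there is no packing, in
\begin{equation}\label{eq:main}
O\bigl(km\log(kn)+k^2n\log n\log^2(kn)\bigr)
\end{equation}
time. The $k$ arborescences themselves are obtained in $O(k^4n\log^2n)$ further time. In particular, the total time is within~\eqref{eq:zhou}.
\end{theorem}

An input with $m<k(n-1)$ can be rejected at once, so the arc set is found in $\tilde O(km)$ time; see Table~\ref{tab:times}. Apart from textbook facts about trees, the proof uses four outside results: Edmonds' theorem, Dijkstra's algorithm with Fibonacci heaps, lowest common ancestor queries, and the unweighted splitting algorithm of~\cite{BHKP08}. All four are also used in~\cite{Zho26}.

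\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Costs & Time to find the arc set & Reference\\
\midrule
none & $\tilde O(km)$ & \cite{Gab95}\\
real & $\tilde O(knm)$ & \cite{GX89,Gab95}\\
integers in $[1,W]$ & $\tilde O(k\sqrt n\,m\log W)$ & \cite{GX89,Gab95}\\
real & $\tilde O(km+k^4n)$ & \cite{Zho26}\\
real & $\tilde O(km)$ & \textbf{Theorem~\ref{thm:main}}\\
\bottomrule
\end{tabular}
\caption{Bounds for finding the arc set of an optimal packing.}
\label{tab:times}
\end{table}

\paragraph{Applications.}
Some uses of packings never need the individual arborescences, and these become faster. We obtain $\tilde O(km)$-time $2$-approximations for minimum-cost $k$-edge-connected spanning subgraphs. In Zhou's bound for undirected forest packing, the term $k^5n$ drops to $k^3n$.

\paragraph{Organization.}
Section~\ref{sec:overview} explains the approach and its sources, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:packing} shows how to remove one dummy arc. Section~\ref{sec:implementation} schedules and implements the removals, proving Theorem~\ref{thm:main}. Section~\ref{sec:applications} treats the applications.

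\section{Overview}\label{sec:overview}

By Edmonds' theorem, it is enough to find $k$ disjoint spanning trees, with directions ignored, whose union has indegree $k$ at every nonroot vertex and is as cheap as possible.

\paragraph{The algorithms of Gabow and Zhou.}
Gabow~\cite{Gab95} builds the trees one after another; see~\cite{SXZ26} for an exposition. Each augmenting search stays in one component of the unfinished tree, so a round of searches from different components takes linear time. Zhou~\cite{Zho26} points out that, with costs, optimality can be lost when a new tree is started. Zhou therefore grows all $k$ forests together, and replaces components by maximal tight sets. We also grow all the forests together, but keep Gabow's form of locality.

\paragraph{Minimum spanning trees with dummy arcs (Section~\ref{sec:invariant}).}
We complete every forest to a spanning tree with dummy arcs from the root. Optimality is certified by vertex prices and one weight function $w$ for which \emph{each} of the $k$ trees is minimum. Dummy arcs have weight zero, and no tree arc is heavier. An augmentation deletes one dummy arc. It may also move another dummy arc to a different tree, just as it moves real arcs.

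\paragraph{Locality to a subtree (Section~\ref{sec:locality}).}
Let $C$ be the set of vertices below a dummy arc $g$ in its tree. Any other arc with exactly one end in $C$ can replace $g$. Since $g$ is a heaviest tree arc, no other exchange is cheaper. So a shortest-path search for $g$ can finish as soon as it is about to leave $C$.

\paragraph{Progress (Section~\ref{sec:phases}).}
Some tree holds at least a $1/k$ fraction of the dummy arcs, and the subtrees below them are disjoint. We remove at least half of these arcs, one after another, in near-linear total time. After $O(k\log(kn))$ such phases no dummy arc is left.

\paragraph{Ideas taken from earlier work.}
The weight update and the exchange argument follow Frank's weight-splitting method~\cite{Fra81}. Artificial elements appear in weighted matroid intersection in~\cite{BCG86}. Searching inside a component, deactivating merged components, and choosing a crossing arc by depth come from Gabow's unweighted algorithm~\cite{Gab95}. Our rule for which trees an arc scans is a variant of cyclic scanning~\cite{GW92}. From Zhou~\cite{Zho26} we take vertex prices, one search node per head, and the use of Dijkstra's algorithm on a graph with compressed tree paths and bypassed non-tree arcs. Zhou's compression follows~\cite{SXZ26}; ours uses centroids in place of sparse tables. Our contribution is the invariant on $k$ separate trees with movable dummy arcs, and the observation that it extends Gabow's locality to weighted searches.

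\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Spanning Trees}

As in~\cite{Zho26}, $\log x$ means $\max\{1,\log_2x\}$, arithmetic and comparisons have unit cost, and $k$ need not be polynomial in $n$. Trees, tree paths and components ignore arc directions. For a function $f$ on arcs, let $f(X)=\sum_{e\in X}f(e)$. For $S\subseteq V$, let $X[S]$ consist of the arcs of $X$ \emph{inside} $S$, that is, with both ends in $S$. An arc \emph{crosses} $S$ if it has exactly one end in $S$.

For a spanning tree $T$ and an arc $x\notin T$, let $T(x)$ be the path in $T$ between the ends of $x$. Recall that $T$ is a minimum spanning tree for weights $w$ iff
\begin{equation}\label{eq:mst}
w(x)\ge w(y)\qquad\text{for all }x\notin T\text{ and }y\in T(x).
\end{equation}

\begin{lemma}[Edmonds~\cite{Edm73}]\label{lem:edmonds}
A set $I$ is the arc set of a packing iff it is the union of $k$ disjoint spanning trees and has indegree $k$ at every $v\ne r$.
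\end{lemma}
\begin{proof}
Necessity is immediate. Edmonds' theorem says that a digraph contains a packing iff at least $k$ arcs enter every nonempty $S\subseteq V-r$. In $I$, their number is $k|S|-|I[S]|\ge k|S|-k(|S|-1)=k$. The resulting packing has $k(n-1)$ arcs, so it uses all of $I$.
\end{proof}

\paragraph{Preprocessing.}
Discard loops and arcs with head $r$. Put $M=1+2\sum_{e\in E}|c(e)|$, and add $k$ parallel \emph{expensive} arcs $(r,v)$ of cost $M$ for each $v\ne r$. A packing now exists. Any packing with an expensive arc costs more than any packing without one. So it suffices to solve the new instance, and to report infeasibility if the optimum has an expensive arc. From now on $E$ includes these arcs, and $|E|\le m+kn$.

\subsection{Algorithmic Tools}

Dijkstra's algorithm takes $O(L+N\log N)$ time on a digraph with $N$ vertices, $L$ arcs and nonnegative lengths~\cite{FT87}. The lengths may be pairs, compared lexicographically. Lowest common ancestors in a rooted tree can be found in constant time after linear preprocessing~\cite{HT84}. The next result is used once, after the optimal arc set is known.

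\begin{lemma}[Splitting into arborescences; {\cite[Theorem~1.4]{BHKP08}}]\label{lem:split}
Given an unweighted digraph with $n$ vertices and $m'$ arcs that contains a packing, one can construct a packing deterministically in $O(km'\log n+k^4n\log^2n)$ time.
\end{lemma}

\section{Min-Cost \texorpdfstring{$k$}{k}-Arborescence Packing}\label{sec:packing}

We state the invariant in Section~\ref{sec:invariant} and define augmenting paths in Section~\ref{sec:exchange}. Section~\ref{sec:locality} proves that they can be found locally. Section~\ref{sec:augment} shows that augmenting preserves the invariant.

\subsection{Price Invariant}\label{sec:invariant}

A \emph{dummy arc} is an extra arc $(r,v)$ with $v\neq r$. It is not in $E$ and has no cost. We maintain disjoint spanning trees $T_1,\dots,T_k$, made of arcs of $E$ and dummy arcs, whose union $I$ has indegree $k$ at every $v\ne r$. A dummy arc that leaves $I$ is deleted, so the existing arcs are those of $E\cup I$.

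We also maintain \emph{weights} $w:E\cup I\to\mathbb R$ and \emph{prices} $h:V-r\to\mathbb R$. The \emph{slack} of $e\in E$ is
\[
s(e)=w(e)+h(\head(e))-c(e).
\]
The invariant has three parts.
\begin{enumerate}[label=(I\arabic*)]
\item Each $T_i$ is a minimum spanning tree of $(V,E\cup I)$ for $w$.
\item $s(e)\ge0$ for all $e\in E$, with equality if $e\notin I$.
\item $w(e)\le0$ for all $e\in I$, with equality if $e$ is a dummy arc.
\end{enumerate}

\paragraph{Initialization.}
Let each $T_i$ be a star of $n-1$ dummy arcs of weight zero. Set $h(v)=-M$ for all $v\ne r$, and $w(e)=c(e)+M>0$ for all $e\in E$. Then (I1)--(I3) hold.

\begin{lemma}[Optimality]\label{lem:optimal}
If the invariant holds and $I$ has no dummy arc, then $I$ is the arc set of a minimum-cost packing.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:edmonds}, $I$ is the arc set of a packing. Let $J$ be the arc set of any packing. Since $J$ consists of $k$ spanning trees, (I1) gives $w(J)\ge w(I)$. By (I2), $s(J)\le s(I)$. The two sets have the same indegrees, so the prices cancel and
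\[
c(J)-c(I)=\bigl(w(J)-w(I)\bigr)+\bigl(s(I)-s(J)\bigr)\ge0.\qedhere
\]
\end{proof}

\subsection{The Exchange Graph}\label{sec:exchange}

For the rest of this section, assume the invariant and fix a dummy arc $g=(r,u)$. Number the trees so that $g\in T_1$. We say that every arc outside $T_1$ \emph{scans} $T_1$, and that every arc of $T_1$ \emph{scans} $T_2,\dots,T_k$.

The \emph{exchange graph} $D$ is the following digraph on $(V-r)\cup E\cup I$. To distinguish it from $G$, we speak of its \emph{nodes} and \emph{links}.
\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
type & link & condition & length\\
\midrule
insertion & $\head(e)\to e$ & $e\in E\setminus I$ & $0$\\
removal & $e\to\head(e)$ & $e\in E\cap I$ & $s(e)$\\
swap in $T_i$ & $x\to y$ & $x$ scans $T_i$ and $y\in T_i(x)$ & $w(x)-w(y)$\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}[Scans certify minimality]\label{lem:scans}
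For any weights $w$, condition \textup{(I1)} holds iff all swap links have nonnegative length.
\end{lemma}
\begin{proof}
The swap links express~\eqref{eq:mst} for every tree $T_i$ and arc $x\notin T_i$, except when $i\ge2$ and $x\notin T_1\cup T_i$. In that case let $y\in T_i(x)$. The ends of $x$ lie in different components of $T_i-y$, so the same is true of some arc $x'$ on $T_1(x)$. Then $x\to x'$ and $x'\to y$ are swap links. If their lengths are nonnegative, then $w(x)\ge w(x')\ge w(y)$.
\end{proof}

Thus all links have nonnegative length. An \emph{augmenting path} is a simple path from $u$ to $g$ in $D$. It is \emph{shortest} if it has minimum length and, subject to that, the fewest links. Let $d(a)\in[0,\infty]$ be the distance from $u$ to a node $a$, and put $\Delta=d(g)$.

An augmenting path always exists. Indeed, $g$ is one of the $k$ arcs of $I$ with head $u$, so some expensive arc $e=(r,u)$ is outside $I$. Then $u\to e\to g$ is an augmenting path, and
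\begin{equation}\label{eq:delta}
\Delta\le w(e)=M-h(u).
\end{equation}

\subsection{Locality of Augmenting Paths}\label{sec:locality}

Let $C$ be the vertex set of the component of $T_1-g$ containing $u$. Then $r\notin C$, the tree $T_1[C]$ spans $C$, and $g$ is the only arc of $T_1$ that crosses $C$. Hence
\begin{equation}\label{eq:cross}
\text{every arc $y\ne g$ that crosses $C$ has a link $y\to g$.}
\end{equation}

The \emph{local} nodes are the vertices of $C$, the arcs of $I[C]$, and the arcs of $E\setminus I$ with head in $C$. No dummy arc is local. An \emph{exit} is a local node with a link to a nonlocal node. Let $D_C$ be the subgraph of $D$ induced by the local nodes, with all links out of exits deleted.

Insertion and removal links out of local nodes end at local nodes. So do swaps in $T_1$ out of arcs inside $C$. The exits are therefore exactly the arcs of the following two types. For each type, \eqref{eq:cross} gives a short path to $g$, which we call a \emph{completion}.
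\begin{description}
\item[Type 1:] an arc $x\in E\setminus I$ with head in $C$ and tail outside $C$. Its completion is $x\to g$.
\item[Type 2:] an arc $x\in T_1[C]$ whose ends lie in different components of $T_i[C]$ for some $i\ge2$. Then $T_i(x)$ contains an arc $y$ crossing $C$, possibly a dummy arc. For any such $i$ and $y$, the path $x\to y\to g$ is a completion.
\end{description}
Every completion of $x$ has length $w(x)-w(g)=w(x)$.

\begin{lemma}[Locality]\label{lem:local}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some shortest augmenting path consists of a path in $D_C$ from $u$ to an exit, followed by a completion. Any completion of that exit may be used.
\item If $d(a)<\Delta$, then $a$ is local and $d(a)$ is its distance from $u$ in $D_C$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that every link out of an exit $x$ has length at least $w(x)$. For a swap $x\to y$, this holds because $w(y)\le0$ by (I3). A removal link exists only if $x\in I$, and then $w(x)\le0\le s(x)$.

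(a) Take a shortest augmenting path. Since $u$ is local and $g$ is not, the path has a first exit $x$, and up to $x$ it lies in $D_C$. By the claim, the rest has length at least $w(x)$. The rest has at least one link, and at least two if $x$ has type~2, because no link joins two arcs of $T_1$. Replacing it by a completion increases neither the length nor the number of links. The new path is simple, since its nodes after $x$ are nonlocal.

(b) A path from $u$ that uses a link out of an exit $x$ has length at least $d(x)+w(x)$. This is at least $\Delta$, since $x$ has a completion. So a minimum-length path from $u$ to $a$ uses no such link, and lies in $D_C$.
\end{proof}

\subsection{Price Update and Augmentation}\label{sec:augment}

Let $P$ be a shortest augmenting path. For every node $a$, put $\gamma(a)=\Delta-\min\{d(a),\Delta\}\ge0$. We first update all prices and weights:
\begin{equation}\label{eq:update}
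h(v)\gets h(v)+\gamma(v),\qquad w(x)\gets w(x)-\gamma(x).
\end{equation}

\begin{lemma}[Price update]\label{lem:update}
After~\eqref{eq:update}, the invariant holds, $P$ is still a shortest augmenting path, and all its links have length zero.
\end{lemma}
\begin{proof}
The only link into an arc $e\notin I$ comes from $\head(e)$ and has length zero. Hence $\gamma(e)=\gamma(\head(e))$, and $s(e)$ stays zero. For all three types of link, the length $\ell$ of $a\to b$ thus becomes
\[
\ell-\gamma(a)+\gamma(b)=\ell+\min\{d(a),\Delta\}-\min\{d(b),\Delta\}.
\]
This is nonnegative, because $\ell\ge0$ and $d(b)\le d(a)+\ell$. We obtain (I2) from the removal links, and (I1) from Lemma~\ref{lem:scans}. No weight increases, and $\gamma$ vanishes on dummy arcs by Lemma~\ref{lem:local}(b), so (I3) holds.

Every augmenting path becomes shorter by exactly $\gamma(u)-\gamma(g)=\Delta$. So $P$ is still shortest and has length zero, as does each of its links.
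\end{proof}

We then \emph{augment along $P$}: for every swap link $x\to y$ of $P$, the arc $x$ takes the place of $y$ in the tree that contained $y$.

\begin{lemma}[Augmentation]\label{lem:augment}
The augmentation yields $k$ disjoint spanning trees whose union has indegree $k$ at every $v\ne r$. It deletes $g$ and no other dummy arc, and it preserves the invariant.
\end{lemma}
\begin{proof}
Below, $w$ denotes the updated weights, while $I$ and $T_i$ refer to the sets before augmentation.

\emph{Disjointness and indegrees.} Each arc is put into at most one tree, since $P$ is simple. An arc of $I$ on $P$ is entered by a swap link, so it is taken out of its old tree. The new sets are therefore disjoint. The arcs that join $I$ are those that follow a vertex on $P$. The arcs that leave $I$ are $g$ and those that precede a vertex on $P$, and the latter belong to $E$. Thus each vertex on $P$ gains one entering arc and loses one, with $u$ losing $g$. Other vertices are unaffected.

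\emph{Spanning trees.} Let $x_1\to y_1,\dots,x_t\to y_t$ be the swaps of $P$ in $T_i$, in path order. By Lemma~\ref{lem:update}, $w(x_j)=w(y_j)$. Give swap $j$ the key $(w(y_j),j)$, and order keys lexicographically.

Suppose that $y_l\in T_i(x_j)$ with $l\ne j$. Then $x_j\to y_l$ is a link, so $w(y_l)\le w(x_j)=w(y_j)$. If equality held and $l>j$, this link would shortcut $P$ to a path of length zero with fewer links. Hence swap $l$ has a smaller key than swap $j$.

Now perform the swaps in decreasing order of key. When the turn of swap $j$ comes, no arc of $T_i(x_j)$ has been removed. Replacing $y_j$ by $x_j$ therefore gives a spanning tree of the same weight. So the final tree is again minimum, and (I1) holds.

\emph{Conditions \textup{(I2)} and \textup{(I3)}.} An arc of $E$ that leaves $I$ has slack zero, since its removal link lies on $P$. An arc that joins $I$ has the weight of the arc it replaces, which is at most zero.
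\end{proof}

By Lemmas~\ref{lem:optimal} and~\ref{lem:augment}, removing the $k(n-1)$ dummy arcs in any order solves the problem.

\section{Near-Linear Implementation}\label{sec:implementation}

It remains to choose a good order (Section~\ref{sec:phases}), to find completions (Section~\ref{sec:completion}), and to search $D_C$ quickly (Section~\ref{sec:compress}). We always use paths of the form given by Lemma~\ref{lem:local}(a).

\subsection{Phases and Progress}\label{sec:phases}

A \emph{branch} is the vertex set of a component of $T_1-r$. Exactly one arc of $T_1$ crosses a branch, and we call it the \emph{stem}. Thus the set $C$ of Section~\ref{sec:locality} is the branch with stem $g$. A \emph{phase} is one iteration of the outer loop of Algorithm~\ref{alg:main}. The list of branches is made only once per phase.

\begin{algorithm}[htbp]
\caption{Packing by removing dummy arcs}\label{alg:main}
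\begin{algorithmic}[1]
\State preprocess $G$, and initialize $T_1,\dots,T_k$, $w$ and $h$
\While{$I$ has a dummy arc}
  \State renumber the trees so that $T_1$ has the most dummy arcs
  \State list the branches, and mark as \emph{active} those whose stem is a dummy arc
  \While{some branch $C$ is active}
    \State find a shortest augmenting path $P$ for the stem $g$ of $C$; let $y\to g$ be its last link
    \State apply the update~\eqref{eq:update}, and augment along $P$
    \State deactivate the listed branches that contain an end of $y$ \Comment{one of them is $C$}
  \EndWhile
\EndWhile
\State \textbf{if} $I$ has an expensive arc \textbf{then return} ``infeasible''
\State \Return $I$, split into arborescences by Lemma~\ref{lem:split}
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Progress]\label{lem:progress}
An active branch is always a branch of the current $T_1$, with the stem it had at the start of the phase. There are $O(k\log(kn))$ phases.
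\end{lemma}
\begin{proof}
The augmentation for $C$ changes $T_1$ only by exchanging arcs inside $C$ and replacing $g$ by $y$. None of these arcs has an end in a branch that stays active. This proves the first statement.

A phase that starts with $q$ dummy arcs has at least $q/k$ active branches. Each augmentation deactivates at most two of them and deletes one dummy arc. So at most $(1-\frac1{2k})q$ dummy arcs remain after the phase. Initially $q=k(n-1)$, and the bound follows.
\end{proof}

\subsection{Finding a Completion}\label{sec:completion}

To complete an exit $x$ of type~2, we need an arc of $T_i(x)$ that crosses $C$. This path may be much longer than $|C|$, so we avoid traversing it.

\begin{lemma}[Crossing arcs]\label{lem:completion}
After $O(kn)$ preprocessing at the start of a phase, the following query takes constant time throughout the phase. Given an active branch $C$, an index $i\ge2$, and an arc $x$ joining two components of $T_i[C]$, return an arc of $T_i(x)$ that crosses $C$. Here we assume that all type~2 completions of the phase use arcs returned in this way.
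\end{lemma}
\begin{proof}
Fix $i\ge2$. A \emph{piece} is either $\{r\}$ or the vertex set of a component of the current $T_i[B]$, for a listed branch $B$. We keep the following property:
\begin{itemize}
\item[$(*)$] every piece $K$ has a label $\lambda(K)$, and every piece $K\ne\{r\}$ has a \emph{parent arc} $p(K)\in T_i$ joining it to a piece with a smaller label.
\end{itemize}
To establish $(*)$, contract the pieces in $T_i$, root the resulting tree at $\{r\}$, and use depths as labels. This takes $O(n)$ time. By $(*)$, distinct pieces have distinct parent arcs.

In a query, let the ends of $x$ lie in pieces $K$ and $K'$ with $\lambda(K)\le\lambda(K')$. We return $y=p(K')$. It crosses $C$, because $K'$ is a component of $T_i[C]$. The path in $T_i$ from any vertex to $r$ passes between pieces along parent arcs, with decreasing labels. So it uses $y$ if it starts in $K'$, and avoids $y$ if it starts in $K$. Hence $y\in T_i(x)$.

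Now consider the augmentation for $C$. Each swap in $T_i$ before the exit exchanges two arcs inside one piece. Every piece thus keeps its number of arcs, and stays connected because the new $T_i$ is acyclic. The only other possible change to $T_i$ is that $x$ replaces $p(K')$, which merges $K$ and $K'$. Giving $K\cup K'$ the label and parent arc of $K$ preserves $(*)$.

Pieces change only inside $C$, which then becomes inactive. Queries therefore need only the labels and parent arcs computed at the start, which we store at every vertex of each piece.
\end{proof}

\subsection{Compressing the Local Graph}\label{sec:compress}

Each vertex stores its entering arcs, and each arc records its tree, if any. Let $m_C$ be the number of arcs of $E$ with head in $C$.

\begin{lemma}[Local search]\label{lem:search}
The search, price update and augmentation for an active branch $C$ take $O(m_C+k|C|\log n\log(kn))$ time.
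\end{lemma}
\begin{proof}
From the arcs with head in $C$ we obtain the local nodes, the forests $T_i[C]$, their components, and the exits, in $O(m_C+k|C|)$ time. The swap links of $D_C$ are described by at most $m_C+k|C|$ scanned paths, since only the $|C|-1$ arcs of $T_1[C]$ can scan more than one tree. Each of these paths lies in a forest $T_i[C]$. To count links, we replace each link length $\ell$ by the pair $(\ell,1)$.

\emph{Segments.} In each component of each $T_i[C]$, choose a centroid $z$, that is, a vertex whose deletion leaves parts of at most half the size. Call the paths from $z$ to the other vertices of the component \emph{segments}. Delete $z$ and recurse on the parts. The recursion has depth $O(\log n)$, so it produces $O(k|C|\log n)$ segments within the same time bound.

A segment consists of its last arc and, unless that is its only arc, a shorter segment. A scanned path passes through the lowest common ancestor $z$ of its ends in the recursion tree. It is thus the union of at most two segments starting at $z$. We find them in constant time by indexing the segments of each forest by last vertex and recursion depth.

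\emph{The compressed graph.} Add a node for each segment $\sigma$, and let $w(\sigma)$ be the largest weight of an arc on $\sigma$. Replace the swap links of $D_C$ by the following links.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
link & condition & length\\
\midrule
$x\to\sigma$ & $\sigma$ is one of the segments forming a path scanned by $x$ & $(w(x)-w(\sigma),1)$\\
$\sigma\to\sigma'$ & $\sigma'$ is $\sigma$ without its last arc & $(w(\sigma)-w(\sigma'),0)$\\
$\sigma\to y$ & $y$ is the last arc of $\sigma$ & $(w(\sigma)-w(y),0)$\\
\bottomrule
\end{tabular}
\end{center}
These lengths are nonnegative, in the first row by (I1). There is a route from $x$ to $y$ through segment nodes exactly when $x\to y$ is a swap link of $D_C$. Its length telescopes to $(w(x)-w(y),1)$. So distances between local nodes are unchanged.

Finally, each local arc $e\notin I$ has just one incoming link. We bypass $e$ by joining this link to each link out of $e$, and record $e$ on the new links. The distance of $e$ is that of its head plus $(0,1)$. The resulting graph has $O(k|C|\log n)$ nodes and $O(m_C+k|C|\log n)$ links. Dijkstra's algorithm therefore gives all distances from $u$ in $D_C$ within the stated time.

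\emph{Path and update.} For each exit $x$ of type $j\in\{1,2\}$, add $(w(x),j)$ to its distance, and choose an exit with the least sum. Trace back its path in $D_C$ and append a completion, using Lemma~\ref{lem:completion} for type~2. By Lemma~\ref{lem:local}(a), this gives a shortest augmenting path $P$ and its length $\Delta$. By Lemma~\ref{lem:local}(b), $\gamma$ vanishes on nonlocal nodes, and on local nodes it can be computed from the distances in $D_C$. So the update and the augmentation take $O(m_C+|C|)$ time.
\end{proof}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Correctness.} Algorithm~\ref{alg:main} maintains the invariant by Lemmas~\ref{lem:update} and~\ref{lem:augment}. When the loop ends, $I$ is optimal for the preprocessed instance by Lemma~\ref{lem:optimal}. It contains an expensive arc iff the original instance has no packing.

\emph{Running time.} The branches processed in one phase are disjoint, so $\sum_C|C|\le n$ and $\sum_Cm_C\le m+kn$. Setting up the phase takes $O(kn)$ time. By Lemma~\ref{lem:search}, the whole phase takes $O(m+kn\log n\log(kn))$ time. Multiplying by the $O(k\log(kn))$ phases of Lemma~\ref{lem:progress} gives~\eqref{eq:main}. Since $|I|=k(n-1)$, applying Lemma~\ref{lem:split} to $(V,I)$ takes $O(k^4n\log^2n)$ time.

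\emph{Size of the numbers.} Costs, weights and prices are only added, subtracted and compared. Prices start at $-M$ and never decrease, so $\Delta\le2M$ by~\eqref{eq:delta}. Over the $k(n-1)$ augmentations, all weights and prices thus remain $O(knM)$ in absolute value. For rational input, they are integer multiples of $1/Q$, where $Q$ is a common denominator of the costs. Hence the algorithm is strongly polynomial.
\end{proof}

\section{Applications}\label{sec:applications}

The reductions in this section are known. They become faster because they do not need Lemma~\ref{lem:split}.

\subsection{Minimum-Cost \texorpdfstring{$k$}{k}-Edge-Connected Spanning Subgraphs}

\begin{corollary}
Given a $k$-edge-connected graph or a strongly $k$-edge-connected digraph with nonnegative costs, a spanning subgraph with the same property and at most twice the optimal cost can be found deterministically in time~\eqref{eq:main}.
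\end{corollary}
\begin{proof}
We follow~\cite{KV94} and~\cite[Section~6.3]{Zho26}. Fix any root. For a graph, replace each edge by two opposite arcs of the same cost, and return the edges underlying an optimal packing. Every nonempty set avoiding the root is entered by $k$ arcs of the packing, which come from distinct edges. By Edmonds' theorem, the bidirected optimal subgraph contains a packing, which gives the factor two.

For a digraph, return the union of optimal packings in the digraph and in its reverse. At least $k$ of these arcs enter, and at least $k$ leave, every nonempty set avoiding the root. The optimal subgraph contains a packing of each kind, which again gives the factor two.
\end{proof}

\subsection{Undirected Forest Packing}

Zhou~\cite[Sections~6.1--6.2]{Zho26} finds a cheapest union of $k$ forests of maximum size in an undirected graph by solving $O(k\log(kn))$ packing instances, each with at most $n+1$ vertices and $O(kn)$ arcs. The remaining work takes $\tilde O(km^{1+o(1)}+k^2n)$ time. From each instance, the reduction needs only the optimal arc set and a partition of it into $k$ spanning trees. Our trees $T_1,\dots,T_k$ supply both in $\tilde O(k^2n)$ time. The total thus improves from $\tilde O(km^{1+o(1)}+k^5n)$ to $\tilde O(km^{1+o(1)}+k^3n)$.

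\begin{thebibliography}{BHKP08}

\bibitem[AK24]{AK24}
P.~Arkhipov and V.~Kolmogorov.
Faster algorithms for packing forests in graphs and related problems.
arXiv:2409.20314, 2024.

\bibitem[BCG86]{BCG86}
C.~Brezovec, G.~Cornu\'ejols, and F.~Glover.
Two algorithms for weighted matroid intersection.
\emph{Mathematical Programming}, 36:39--53, 1986.

\bibitem[BHKP08]{BHKP08}
A.~Bhalgat, R.~Hariharan, T.~Kavitha, and D.~Panigrahi.
Fast edge splitting and Edmonds' arborescence construction for unweighted graphs.
In \emph{Proc.\ SODA}, pages 455--464, 2008.

\bibitem[Edm73]{Edm73}
J.~Edmonds.
Edge-disjoint branchings.
In R.~Rustin, editor, \emph{Combinatorial Algorithms}, pages 91--96. Algorithmics Press, 1973.

\bibitem[Fra81]{Fra81}
A.~Frank.
A weighted matroid intersection algorithm.
\emph{Journal of Algorithms}, 2:328--336, 1981.

\bibitem[FT87]{FT87}
M.~L. Fredman and R.~E. Tarjan.
Fibonacci heaps and their uses in improved network optimization algorithms.
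\emph{Journal of the ACM}, 34:596--615, 1987.

\bibitem[Gab95]{Gab95}
H.~N. Gabow.
A matroid approach to finding edge connectivity and packing arborescences.
\emph{Journal of Computer and System Sciences}, 50:259--273, 1995.

\bibitem[GGST86]{GGST86}
H.~N. Gabow, Z.~Galil, T.~Spencer, and R.~E. Tarjan.
Efficient algorithms for finding minimum spanning trees in undirected and directed graphs.
\emph{Combinatorica}, 6:109--122, 1986.

\bibitem[GW92]{GW92}
H.~N. Gabow and H.~H. Westermann.
Forests, frames, and games: Algorithms for matroid sums and applications.
\emph{Algorithmica}, 7:465--497, 1992.

\bibitem[GX89]{GX89}
H.~N. Gabow and Y.~Xu.
Efficient algorithms for independent assignment on graphic and linear matroids.
In \emph{Proc.\ FOCS}, pages 106--111, 1989.

\bibitem[HT84]{HT84}
D.~Harel and R.~E. Tarjan.
Fast algorithms for finding nearest common ancestors.
\emph{SIAM Journal on Computing}, 13:338--355, 1984.

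\bibitem[KV94]{KV94}
S.~Khuller and U.~Vishkin.
Biconnectivity approximations and graph carvings.
\emph{Journal of the ACM}, 41:214--235, 1994.

\bibitem[SXZ26]{SXZ26}
T.~Saranurak, K.~Xie, and Z.~Zhou.
Incremental directed minimum cut by dynamizing Gabow's algorithm.
arXiv:2608.16382, 2026.

\bibitem[Zho26]{Zho26}
Z.~Zhou.
Minimum-cost $k$-arborescence packing in $\tilde O(km+k^4n)$ time.
arXiv:2611.08256, 2026.

\end{thebibliography}

\end{document}
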